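# A short proof of Shelah's theorem on topologies with small base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda$ be a strong limit cardinal of cofinality $\aleph_0$, and let $\mu\ge\lambda$. Shelah proved that a topology with a base of cardinality $\le\mu$ has either at most $\mu$ or at least $2^\lambda$ open sets, and that in the second case $\lambda$ points and $\lambda$ open sets witness this. We prove the full result (Theorem 2) using only Zorn's lemma and elementary cardinal arithmetic. In particular, the pcf theorem on which the original proof rests is not needed. The main step (Claim 6) splits any interval of more than $\mu$ open sets into many disjoint such intervals.

$$*\qquad *\qquad *$$

What must a proof of this dichotomy use? The restriction on $\lambda$ is explained in [Sh 454a] by examples built from Dedekind cuts. Closure under finite intersections matters too: if the continuum hypothesis fails, the following elementary example refutes the dichotomy for families closed only under unions.

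**Example 1.** There is a countable family of sets whose subfamilies have exactly $\aleph_1$ different unions.

CONSTRUCTION: Take a family $\mathcal A$ of $\aleph_1$ infinite subsets of $\omega$ with pairwise finite intersections, and put $b_n=\{a\in\mathcal A:n\notin a\}$. Then $\bigcup_{n\in w}b_n=\{a\in\mathcal A:w\not\subseteq a\}$. The finite $w$ give countably many sets. An infinite $w$ gives $\mathcal A$ with at most one point removed, and $w=a$ removes $a$. $\Box_1$

Remarks: Theorem 2 below is due to Shelah. The case of a countable base is in [Sh 454], and the general case is Theorem 2 together with Conclusion 21 of [Sh 454a]. We know of no other proof of the general case. Shelah's argument uses the Erdős–Rado theorem, a rank on linear orders and a chain of elementary submodels. It also assumes a bound on covering numbers, which is then supplied by the revised GCH theorem of [Sh 460]. Indeed, this application prompted that theorem (see also [Ma]).

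We quote no result from these papers, but we borrow the following ideas from [Sh 454a]:

- calling an object small when it accounts for at most $\mu$ open sets (Definition 7 there, following [Sh 454]);
- identifying two objects that few open sets separate (done for points in Claim 5 there);
- the final tree construction (Claim 6 there).

Intervals also occur there, in Observation 11 and in the proof of Theorem 22(2). The new ingredients are the application of the second idea to basic open sets, and the argument for our Claim 6.

**Theorem 2 (Main).** *Assume*

*(a) $\lambda$ is a strong limit cardinal of cofinality $\aleph_0$ (possibly $\lambda=\aleph_0$), and $\lambda\le\mu$;*

*(b) $T$ is a topology on a set $\Omega$, with no separation axiom assumed, $B$ is a base of $T$, and $|B|\le\mu<|T|$.*

*Then*

1. *$|T|\ge2^\lambda$.*
2. *There are $X_0\subseteq\Omega$ and $B'\subseteq T$, both of cardinality $\lambda$, such that the unions of subfamilies of $B'$ have $2^\lambda$ distinct traces on $X_0$. In particular, $|\{U\cap X_0:U\in T\}|=2^\lambda$.*

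We assume (a) and (b) from now on.

**Definition 3.**

1. A family of open sets is *small* if it has at most $\mu$ members, and *large* otherwise. So a union of at most $\mu$ small families is small.
2. An *interval* is a family $[L,R]=\{U\in T:L\subseteq U\subseteq R\}$, where $L\subseteq R$ are open.
3. For $F\subseteq T$ and $S\subseteq B$, the *$S$-classes of $F$* are the classes of the equivalence relation on $F$ given by "$U$ and $U'$ include the same members of $S$".

**Observation 4.**

1. *If $[L,V]$ and $[L,W]$ are small, then so is $[L,V\cup W]$.*
2. *If $L\subseteq W\subseteq V\subseteq R$ are open, then $\{U\in[L,R]:U\cap V=W\}$ is an interval.*

PROOF: (1) Each $U\in[L,V\cup W]$ is the union of $U\cap V\in[L,V]$ and $U\cap W\in[L,W]$.

(2) The family has least member $W$. Its union belongs to it, and so does every open set lying between two of its members. $\Box_4$

We first find many large classes, and then find a large interval inside each of them.

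**Claim 5.** *Suppose that $F\subseteq T$ is large, $A\subseteq B$, and every member of $F$ is a union of members of $A$. Then there is $A^*\subseteq A$ with $|A^*|\ge\lambda$ such that, whenever $S\subseteq A^*$ and $2^\kappa<|S|<\lambda$, more than $\kappa$ of the $S$-classes of $F$ are large.*

PROOF: For $a,b\in A$, let $D(a,b)$ be the family of those $U\in F$ which include exactly one of $a,b$. Write $a\sim b$ if $D(a,b)$ is small. This is an equivalence relation, since $D(a,c)\subseteq D(a,b)\cup D(b,c)$. Let $A^*$ be a set of representatives.

The family $N=\bigcup\{D(a,b):a\sim b\}$ is small. For $U\in F\setminus N$, the set $\{a\in A^*:a\subseteq U\}$ determines $\{a\in A:a\subseteq U\}$, whose union is $U$. Hence $2^{|A^*|}\ge|F\setminus N|>\mu\ge\lambda$. As $\lambda$ is strong limit, $|A^*|\ge\lambda$.

Now let $S$ be as in the claim, and let $\mathcal K$ be the set of large $S$-classes of $F$. For distinct $a,b\in S$, the large family $D(a,b)$ is a union of at most $2^{|S|}\le\mu$ $S$-classes, so one of these is large. Therefore the map
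$$a\longmapsto\{K\in\mathcal K:\text{the members of }K\text{ include }a\}$$
is one-to-one on $S$. So $2^{|\mathcal K|}\ge|S|>2^\kappa$, and $|\mathcal K|>\kappa$. $\Box_5$

**Claim 6.** *If $I$ is a large interval and $\kappa<\lambda$, then $I$ includes $\kappa$ pairwise disjoint large intervals.*

PROOF: Fix a cardinal $\theta$ with $2^\kappa<\theta<\lambda$. In each of two cases we apply Claim 5 to some $F\subseteq I$ and $A\subseteq B$, and choose $S\subseteq A^*$ of cardinality $\theta$ so that

$$(*)\qquad\text{every large $S$-class of $F$ includes a large interval.}$$

This suffices, as there are more than $\kappa$ large classes and they are pairwise disjoint.

**Case 1:** There are $L\in I$ and a nonempty $\subseteq$-chain $C\subseteq I$ of supersets of $L$ such that $[L,V]$ is small for every $V\in C$, but $[L,\bigcup C]$ is large.

Put $F=[L,\bigcup C]$ and $A=\{b\in B:b\subseteq V\text{ for some }V\in C\}$. Each $U\in F$ is the union of the open sets $U\cap V$ for $V\in C$, hence a union of members of $A$. Let $A^*$ be given by Claim 5. Then some $V\in C$ includes at least $\theta$ members of $A^*$.

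[Why? Suppose not. Take $\theta$ members of $A^*$, and for each pick a member of $C$ including it. At most $\theta\cdot\theta<\lambda$ members of $A^*$ are included in one of the picked sets, so some $a\in A^*$ is included in none. Choose $V\in C$ with $a\subseteq V$. As $C$ is a chain, $V$ includes all the picked sets, hence the $\theta$ sets we began with. This is a contradiction.]

Fix such a $V$, and let $S$ consist of $\theta$ members of $A^*$ included in $V$. By Observation 4(2), the families
$$\{U\in F:U\cap V=W\},\qquad W\in[L,V],$$
partition $F$ into at most $\mu$ intervals. Since $U\cap V$ determines which members of $S$ are included in $U$, each $S$-class is a union of some of these intervals. If the class is large, one of them is large. This proves $(*)$.

**Case 2:** Case 1 fails.

Put $F=I$ and $A=B$, and let $S$ be any subset of $A^*$ of cardinality $\theta$. Let $K$ be a large $S$-class. Let $L$ be the union of the least member of $I$ with those members of $S$ which the members of $K$ include. Then $L\in I$, and
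$$L\subseteq U\quad\text{and}\quad[L,U]\subseteq K\qquad\text{for every }U\in K.$$

The family $\{V\in I:L\subseteq V\text{ and }[L,V]\text{ is small}\}$ contains $L$. Since Case 1 fails, it is closed under unions of nonempty chains. By Zorn's lemma it has a maximal member $V$. As $K$ is large and $[L,V]$ is small, there is $U\in K$ with $U\not\subseteq V$. By maximality $[L,U\cup V]$ is large, so by Observation 4(1) the interval $[L,U]\subseteq K$ is large. This proves $(*)$. $\Box_6$

**PROOF 7 (of Theorem 2).** Write $\lambda=\sum_{n<\omega}\kappa_n$ with $\kappa_n<\lambda$, and put $\lambda_n=2^{\kappa_n}$. Then $\lambda_n<\lambda$, the product $\prod_{n<\omega}\lambda_n$ has cardinality $2^\lambda$, and the tree $\Lambda=\bigcup_{n<\omega}\prod_{l<n}\lambda_l$ has at most $\lambda$ nodes.

Using Claim 6, choose large intervals $I_\nu=[L_\nu,R_\nu]$ for $\nu\in\Lambda$, by induction on the length of $\nu$, so that:

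(a) $I_{\langle\rangle}=[\emptyset,\Omega]=T$;

(b) if $\nu$ has length $n$, then the $I_{\nu^\frown\langle\alpha\rangle}$ for $\alpha<\lambda_n$ are pairwise disjoint and included in $I_\nu$.

For $\eta\in\prod_{n<\omega}\lambda_n$ put
$$U_\eta=\bigcup_{n<\omega}L_{\eta\restriction n}.$$
The intervals along $\eta$ are nested, so $L_{\eta\restriction m}\subseteq R_{\eta\restriction n}$ for all $m,n$. Hence $U_\eta\in I_{\eta\restriction n}$ for every $n$. If $\eta\ne\eta'$, then $I_{\eta\restriction n}$ and $I_{\eta'\restriction n}$ are disjoint for some $n$, so $U_\eta\ne U_{\eta'}$. This proves (1).

For (2), consider $\nu,\rho\in\Lambda$ with $I_\nu\cap I_\rho=\emptyset$. There is a point
$$x_{\nu,\rho}\in(L_\nu\setminus R_\rho)\cup(L_\rho\setminus R_\nu),$$
since otherwise $L_\nu\cup L_\rho$ would belong to both intervals. Whenever $U\in I_\nu$ and $U'\in I_\rho$, this point lies in exactly one of $U,U'$.

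Let $X_0$ be the set of the chosen points, and let $B'=\{L_\nu:\nu\in\Lambda\}$. The $2^\lambda$ sets $U_\eta$ are unions of subfamilies of $B'$ and have pairwise distinct traces on $X_0$. Both $X_0$ and $B'$ have cardinality at most $\lambda$. Neither can have smaller cardinality, because $\lambda$ is strong limit and there are $2^\lambda$ traces. $\Box_2$

**Concluding Remarks 8.**

1. In [Sh 454a] open sets are sorted by their traces on a set of points. The resulting classes need not have least members, and the covering hypothesis serves to find suitable open sets lying below many members of a class. An $S$-class of an interval always has a least member. Only an upper end remains to be found, and Claim 6 provides it. The cardinality of $\Omega$ plays no role.

2. Points were used only for Theorem 2(2). The rest of the argument needs only that $T$ is a complete lattice in which finite meets distribute over arbitrary joins. So the same proof gives Theorem 2(1) for every frame $T$, spatial or not, with a subset $B$ such that $|B|\le\mu<|T|$ and every element of $T$ is a join of elements of $B$.

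3. Theorem 22 of [Sh 454a], which classifies the configurations occurring in a large topology, is a separate result and is not reproved here.
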